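\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\coWP}{coWP}
\newcommand{\W}{\mathcal W}

\title{Groups with EDT0L word problem are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated group with EDT0L word problem is finite, as conjectured by Ciobanu, Elder and Ferov. Such a group was previously known to be torsion. More generally, the language of all words representing elements of a given subset of a finitely generated group is EDT0L only when it is regular. This covers the coword problem and membership in subgroups. As applications, a direct product of two infinite finitely generated groups never has ET0L word problem, and a direct product of three never has indexed word problem.
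\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group with a finite monoid generating set $X$. For $S\subseteq G$, let $\WP(G,X,S)$ be the language of all words over $X$ that represent an element of $S$. Taking $S=\{1\}$ gives the \emph{word problem} $\WP(G,X)$, and taking $S=G\setminus\{1\}$ gives the \emph{coword problem} $\coWP(G,X)$. One would like to know which groups have their word problem in a given family of languages. For regular languages the answer is the finite groups, by Anisimov~\cite{Anisimov}. For context-free languages it is the virtually free groups, by Muller and Schupp~\cite{MS}.

The EDT0L languages became prominent in group theory as the solution sets of equations in free groups~\cite{CDE}. They are incomparable with the context-free languages, and there are strict inclusions
\[
\text{regular}\subsetneq\text{EDT0L}\subsetneq\text{ET0L}\subsetneq\text{indexed}.
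\]
Ciobanu, Elder and Ferov remarked that they knew no infinite group with EDT0L word or coword problem, and conjectured that only finite groups have EDT0L word problem~\cite[Conjecture~8.2]{CEF}. Bishop, Elder, Evetts, Gallot and Levine~\cite{BEEGL}, expanding on Gallot's thesis~\cite{Gallot}, proved that the word problem of $\mathbb Z$ is not EDT0L. They deduced that a counterexample would have to be an infinite torsion group, and left that case open. We prove the conjecture, together with its analogue for the coword problem.

\begin{theoremx}\label{thm:A}
If $\WP(G,X)$ or $\coWP(G,X)$ is EDT0L, then $G$ is finite.
\end{theoremx}

In fact, the EDT0L languages $\WP(G,X,S)$ can be classified for all groups and all subsets.

\begin{theoremx}\label{thm:B}
For any $S\subseteq G$, the following are equivalent:
\begin{enumerate}
\item $\WP(G,X,S)$ is EDT0L;
\item $\WP(G,X,S)$ is regular;
\item $S$ is a union of cosets of a finite-index normal subgroup of $G$.
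\end{enumerate}
\end{theoremx}

In particular, a subgroup has EDT0L membership problem exactly when it has finite index. By contrast, certain ray stabilisers in bounded automata groups have ET0L membership problem~\cite{BDMNPR}. Both theorems follow from a statement about arbitrary EDT0L languages.

\begin{theoremx}\label{thm:C}
For each EDT0L language $L\subseteq X^*$, there is a finite-index normal subgroup $N$ of $G$ with the following property. If $L$ contains every word representing an element $g$, then every element of $gN$ is represented by some word of $L$.
\end{theoremx}

Theorem~\ref{thm:A} also has consequences for the two larger families.

\begin{theoremx}\label{thm:D}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item If $\Gamma$ contains a direct product of two infinite finitely generated groups, then its word problem is not ET0L.
\item If $\Gamma$ contains a direct product of three infinite finitely generated groups, then its word problem is not indexed.
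\end{enumerate}
\end{theoremx}

Thus the word problem of $\mathbb Z^2$ is not ET0L, and that of $\mathbb Z^3$ is not indexed. (For these two groups, our reduction needs only the theorem of~\cite{BEEGL}.) The first Grigorchuk group contains direct products of arbitrarily many copies of a finite-index subgroup~\cite[Chapter~VIII]{Harpe}, so its word problem is not indexed either.

The closest earlier result to Theorem~\ref{thm:D} is due to Yuyama~\cite{Yuyama}. Also by a reduction to~\cite{BEEGL}, he showed that the word problem of $\mathbb Z^3$ is not well-nested multiple context-free. These languages form a proper subfamily of the indexed languages. We do not decide whether the word problem of $\mathbb Z^2$ is indexed, or whether every group with ET0L word problem is virtually free, as suggested in~\cite{CEF}.

Section~\ref{sec:groups} collects the group theory we need. Section~\ref{sec:edt0l} defines EDT0L grammars and proves a pumping lemma for them. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:D} in Section~\ref{sec:products}.

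\subsection{High-level overview of the proof of Theorem~\ref{thm:C}}

The proof in~\cite{BEEGL} rests on the fact that long runs of the positive generator of $\mathbb Z$ cannot cancel one another. In a torsion group, several copies of one word can cancel, so we need a different mechanism.

We build a word $\W$ representing $g$ by repeatedly inserting powers of words $z_1,\dots,z_d$, each of which represents the identity. The loop $z_j$ visits a region of $G$ that is enormous compared with the later loops. Each inserted power is also much longer than everything to its left at that stage.

At each step of a derivation, the sentential form cuts $\W$ into pieces, of which only boundedly many are large. By maximising their number, we find a period in which the large pieces neither split nor disappear, but only shrink. The growth of the exponents then forces one endpoint of one piece to travel many times around some $z_\lambda$ while all other endpoints stay almost still. During this time the grammar behaves like a finite automaton with too few states to track a position on $z_\lambda$. Pumping, together with a theorem of B.~H.~Neumann, then produces a finite-index subgroup.

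Nested test words, and the idea of counting the pieces that a derivation must keep open, come from~\cite{BEEGL,Gallot}. Related lower bounds for the Dyck language are due to Rozoy~\cite{Rozoy} and to Chistikov and Vyalyi~\cite{CV}. The use of padding of increasing length to control repeated nonterminals is due to Latteux~\cite{Latteux}.

\subsection{Notation}

We write $\overline w\in G$ for the element represented by $w\in X^*$, and call it the \emph{value} of $w$. For integers $0\leq a\leq b\leq|w|$, the \emph{interval} $[a,b]$ of $w$ consists of the letters in positions $a+1,\dots,b$. Its \emph{endpoints} are $a$ and $b$, and two intervals are \emph{disjoint} if they share no position. When $w$ is fixed, $p(a)$ is the value of its prefix of length $a$, so $[a,b]$ has value $p(a)^{-1}p(b)$. Endomorphisms act on the right.

\section{Geodesics and cosets in finitely generated groups}\label{sec:groups}

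Let $B(\rho)$ be the finite set of products of at most $\rho$ elements of $X\cup X^{-1}$. A word is \emph{geodesic} if no shorter word has the same value. Factors of geodesics are geodesic, and an infinite finitely generated group has geodesics of every length.

A finitely generated group has only finitely many subgroups of index at most $m$, so their intersection is a normal subgroup of finite index. Neumann~\cite{Neumann} proved that if a group is the union of $m$ left cosets of subgroups, then one of these subgroups has index at most $m$. We need a finite version.

\begin{lemma}\label{lem:neumann}
For each $m\geq1$ there is a finite set $F\subseteq G$ such that, whenever $F$ is covered by at most $m$ left cosets of subgroups of $G$, one of these subgroups has index at most $m$.
\end{lemma}

\begin{proof}
Otherwise each $B(\rho)$ is covered by left cosets $C_{\rho,1},\dots,C_{\rho,m}$ of subgroups of index greater than $m$. As $G$ is countable, we may pass to a subsequence along which, for each $i$, the indicator function of $C_{\rho,i}$ converges pointwise to that of a set $C_i$. The sets $C_i$ cover $G$. Each is closed under $(x,y,z)\mapsto xy^{-1}z$, so is empty or a left coset.

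By Neumann's theorem, some $C_i$ equals $xK$ with $[G:K]\leq m$. Then $K$ has a finite generating set $Y$, and $C_{\rho,i}$ contains $\{x\}\cup xY$ for large $\rho$ in the subsequence. Hence $C_{\rho,i}$ is a coset of a subgroup containing $K$, a contradiction.
\end{proof}

\section{EDT0L languages}\label{sec:edt0l}

We use the same form of the definition as~\cite{BEEGL}.

\begin{definition}
An \emph{EDT0L grammar} $E=(X,V,I,H)$ consists of disjoint finite alphabets $X$ of \emph{terminals} and $V$ of \emph{nonterminals}, a symbol $I\in V$, and a finite set $H$ of endomorphisms of $(X\cup V)^*$ that fix every terminal. The elements of $H$ are called \emph{tables}. The language of $E$ is $L(E)=\{I\cdot\beta\mid\beta\in H^*\}\cap X^*$.
\end{definition}

Fix a derivation $w=I\cdot h_1\cdots h_n\in X^*$, and let $I_t=I\cdot h_1\cdots h_t$ be the sentential form at \emph{time} $t$. Under $h_{t+1}\cdots h_n$, each occurrence of a symbol in $I_t$ produces a possibly empty interval of $w$. We call these intervals the \emph{pieces at time $t$}. They partition $w$, and two pieces at time $t$ that come from the same nonterminal spell the same word.

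If $\ell\geq1$ bounds $|v\cdot h|$ for all $v\in V$ and $h\in H$, then each piece at time $t<n$ is the union of at most $\ell$ pieces at time $t+1$, its \emph{children}. At time $0$ the only piece is $w$, and at time $n$ the pieces are single letters.

\begin{definition}
Suppose that $v\in V$ occurs exactly once in $I_t$. The \emph{environment} of its piece is the triple $\eta=(v,U,\psi)$, where $U$ is the set of other nonterminals in $I_t$, and $\psi\colon U\to G$ sends $x$ to the value of $x\cdot h_{t+1}\cdots h_n$. We extend $\psi$ to a homomorphism $(X\cup U)^*\to G$ by sending each terminal to its value.

Let $K_\eta\subseteq G\times G$ be the set of pairs $(\psi(u),\psi(u')^{-1})$ arising from those $\beta\in H^*$ for which
\begin{itemize}
\item $v\cdot\beta=uvu'$ with $u,u'\in(X\cup U)^*$; and
\item $x\cdot\beta\in(X\cup U)^*$ and $\psi(x\cdot\beta)=\psi(x)$ for each $x\in U$.
\end{itemize}
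\end{definition}

\begin{lemma}\label{lem:pump}
Let $[a,b]$ be a piece at time $t$ with environment $\eta$.
\begin{enumerate}
\item $K_\eta$ is a submonoid of $G\times G$.
\item If a nonempty piece $[a',b']\subseteq[a,b]$ at a time $t'\geq t$ also has environment $\eta$, then
\[
\bigl(p(a)^{-1}p(a'),\ p(b)^{-1}p(b')\bigr)\in K_\eta.
\]
\item For each $(x,y)\in K_\eta$, some word of $L(E)$ has value
$p(a)\,x\,p(a)^{-1}\cdot p(b)\,y^{-1}p(b)^{-1}\cdot\overline w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The empty sequence gives $(1,1)$. Suppose that $\beta_1,\beta_2$ satisfy the two conditions, with $v\cdot\beta_i=u_ivu_i'$. Then $\beta_1\beta_2$ satisfies the second condition, and $v\cdot\beta_1\beta_2=(u_1\cdot\beta_2)\,u_2\,v\,u_2'\,(u_1'\cdot\beta_2)$. As $\beta_2$ preserves $\psi$, the resulting pair is the product of the pairs of $\beta_1$ and $\beta_2$.

(2) Let $\beta=h_{t+1}\cdots h_{t'}$. The unique $v$ in $I_{t'}=I_t\cdot\beta$ descends from the unique $v$ in $I_t$, and all other nonterminals of $I_{t'}$ lie in $U$. Hence $v\cdot\beta=uvu'$, where $u$, $u'$ and the words $x\cdot\beta$ for $x\in U$ lie in $(X\cup U)^*$. Computing at time $t'$, we see that $\psi(x\cdot\beta)$ is the value of $x\cdot h_{t+1}\cdots h_n$, which is $\psi(x)$. Likewise $\psi(u)$ and $\psi(u')$ are the values of $[a,a']$ and $[b',b]$.

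(3) Write $I_t=\alpha v\alpha'$, so that $\psi(\alpha)=p(a)$ and $\psi(\alpha')=p(b)^{-1}\overline w$. Let $\beta$ give the pair $(x,y)$. Then $I_t\cdot\beta=(\alpha\cdot\beta)\,uvu'\,(\alpha'\cdot\beta)$ has all its nonterminals in $U\cup\{v\}$. Applying $h_{t+1}\cdots h_n$ therefore gives a word of $L(E)$, with value $\psi(\alpha)\,x\,p(a)^{-1}p(b)\,y^{-1}\psi(\alpha')$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

If $G$ is finite, then Theorem~\ref{thm:C} holds with $N=\{1\}$. So let $G$ be infinite, and fix an EDT0L grammar $E=(X,V,I,H)$ for $L$. Let $k=|V|$, and let $\ell$ be as in Section~\ref{sec:edt0l}.

\subsection{Constants}

Put $M=2k+2$ and $d=kM+1$. For $j=d,d-1,\dots,1$, in this order, we make the following choices.
\begin{itemize}
\item Let $\rho_j=|z_{j+1}|+\dots+|z_d|$, so that $\rho_d=0$, and let $B_j=B(2\rho_j+1)$.
\item Let $m_j=(k|B_j|^2+2)^k\,|B_j|^2$.
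\item Let $F_j$ be a finite set as in Lemma~\ref{lem:neumann} for $m=m_j$, enlarged if necessary so that $F_j\not\subseteq B_j$.
\item Let $z_j\in X^*$ be a word of value $1$ such that each element of $F_j$ is the value of a proper prefix of $z_j$.
\end{itemize}
To obtain $z_j$, concatenate over all $y\in F_j$ a word for $y$ followed by a nonempty word for $y^{-1}$. Finally, put
\[
R=\ell+3+\max_j m_j^{|F_j|},
\]
and let $N$ be the intersection of all subgroups of $G$ of index at most $\max_j m_j$. This is a finite-index normal subgroup, and it does not depend on any element $g$.

\subsection{The test word}

Fix $g\in G$ such that $L$ contains every word of value $g$.

\begin{definition}
Let $W_0$ be a word of value $g$ and length at least $2$. For $1\leq j\leq d$, obtain $W_j$ from $W_{j-1}$ by inserting a \emph{$j$-block} between each two consecutive letters, working from left to right. The block inserted is
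\[
z_j^{\,R(P+2k)},
\]
where $P$ is the number of letters of $W_j$ to the left of the block. Let $\W=W_d$.
\end{definition}

Each $W_j$ has value $g$, so $\W\in L$. From now on, intervals, pieces and the function $p$ refer to $\W$ and to one fixed derivation of it, of length $n$.

A \emph{$j$-letter} is a position of $\W$ that was already present in $W_j$. An interval is \emph{$j$-large} if it contains at least two $j$-letters. Thus a $j$-large interval is $i$-large for all $i\geq j$. Let $\nu_j(a)$ be the number of $j$-letters in $[0,a]$, and let $p_j(a)$ be the value of the prefix of $W_j$ of length $\nu_j(a)$.

\begin{lemma}\label{lem:word}
Let $1\leq j\leq d$.
\begin{enumerate}
\item We have $p(a)\in p_j(a)B(\rho_j)$ for all $a$.
\item If an interval is not $j$-large, then all its subintervals have value in $B_j$.
\item A $(j-1)$-large interval contains a whole $j$-block. It therefore contains at least $R$ $j$-letters, and has a subinterval with value outside $B_j$.
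\item Two disjoint $(d-1)$-large intervals have different lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The prefix of $W_i$ of length $\nu_i(a)$ arises from the prefix of $W_{i-1}$ of length $\nu_{i-1}(a)$ by inserting powers of $z_i$ and appending a prefix of a power of $z_i$. Hence $p_i(a)\in p_{i-1}(a)B(|z_i|)$. Apply this for $i=j+1,\dots,d$, and note that $p=p_d$.

(2) By (1), a subinterval $[a,b]$ has value in $B(\rho_j)\,p_j(a)^{-1}p_j(b)\,B(\rho_j)$. The middle term is the value of a word of length at most $1$.

(3) The interval contains two consecutive $(j-1)$-letters, and so the block between them. An interval that begins and ends with $j$-letters has the same value as the corresponding factor of $W_j$. Some nonempty prefix of $z_j$ has value in $F_j\setminus B_j$, which gives the last claim.

(4) The right-hand interval contains a $d$-block. This block is longer than the part of $\W$ to its left, which contains the left-hand interval.
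\end{proof}

\subsection{Stabilising the large pieces}

\begin{proposition}\label{prop:stable}
There are levels $j\geq0$ and $J=j+M\leq d-1$, a number $1\leq r\leq k$, times $t_0\leq t_1$, and integers $a_1(t),\dots,a_{2r}(t)$ for $t_0\leq t\leq t_1$, with the following properties.
\begin{enumerate}
\item The $J$-large pieces at time $t$ are, from left to right, $Q_i(t)=[a_{2i-1}(t),a_{2i}(t)]$ for $1\leq i\leq r$. Each of them is $(j+1)$-large.
\item The function $a_s$ is nondecreasing for odd $s$, and nonincreasing for even $s$.
\item If $\lambda<J$ and $t_0\leq t<t_1$, then $|\nu_\lambda(a_s(t+1))-\nu_\lambda(a_s(t))|\leq1$.
\item Let $A_s$ be the interval with endpoints $a_s(t_0)$ and $a_s(t_1)$. Then $A_1,\dots,A_{2r}$ are disjoint and ordered from left to right, and one of them is $(j+1)$-large.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_i$ be the maximum, over all times, of the number of $i$-large pieces. By Lemma~\ref{lem:word}(4), distinct $(d-1)$-large pieces at one time come from distinct nonterminals. Since $\W$ is itself $0$-large,
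\[
1\leq r_0\leq r_M\leq r_{2M}\leq\dots\leq r_{kM}\leq k.
\]
Two consecutive terms of $r_0,r_M,\dots,r_{kM}$ agree, say $r_j=r_J=r$ with $J=j+M$. Choose a time $t_0$ at which there are $r$ $j$-large pieces, and call them $Q_1,\dots,Q_r$ from left to right.

Let $t_1\geq t_0$ be maximal such that, at each time $t$ with $t_0\leq t\leq t_1$, every $Q_i$ contains a $(j+1)$-large piece $Q_i(t)$. We have $t_1<n$, since the pieces at time $n$ are single letters. The $r$ pieces $Q_i(t)$ are $J$-large, and $r_J=r$, so there are no other $J$-large pieces at time $t$. This proves (1).

For $t<t_1$, the parent of $Q_i(t+1)$ is $J$-large and lies in $Q_i$, so it is $Q_i(t)$. This proves (2). Moreover, the interval between $a_s(t)$ and $a_s(t+1)$ is a union of at most $\ell$ pieces that are not $J$-large. It thus has at most $\ell<R$ $J$-letters. By Lemma~\ref{lem:word}(3) it cannot be $\lambda$-large for any $\lambda<J$, which proves (3).

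Each $Q_i$ is the concatenation of $A_{2i-1}$, $Q_i(t_1)$ and $A_{2i}$, so the intervals $A_s$ are disjoint and in order. By the maximality of $t_1$, some $Q_i(t_1)$ has no $(j+1)$-large child, and so has at most $\ell$ $(j+1)$-letters. But $Q_i$ is $j$-large, so it has at least $R\geq\ell+3$ of them. Hence $A_{2i-1}$ or $A_{2i}$ has at least two, which proves (4).
\end{proof}

\subsection{Isolating one endpoint}

We keep the notation of Proposition~\ref{prop:stable}.

\begin{proposition}\label{prop:isolate}
There are an index $s$, a level $\lambda$ with $1\leq\lambda<J$, an element $o\in G$, and times $\tau(i,y)$ between $t_0$ and $t_1$, for $1\leq i\leq R$ and $y\in F_\lambda$, such that
\begin{enumerate}
\item $\tau(i,y)<\tau(i',y')$ whenever $i<i'$;
\item $p_\lambda(a_s(\tau(i,y)))=oy$; and
\item for each $s'\neq s$, the element $p_\lambda(a_{s'}(t))$ is the same at all the times $t=\tau(i,y)$.
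\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\lambda=j+2$ and an index $s$ for which $A_s$ is $(\lambda-1)$-large. As long as some $A_{s'}$ with $s'>s$ is $\lambda$-large, replace $(s,\lambda)$ by $(s',\lambda+1)$. This happens at most $2k-1$ times. We finish with $\lambda\leq j+2k+1<J$, where $A_s$ is $(\lambda-1)$-large and each $A_{s'}$ with $s'>s$ has at most one $\lambda$-letter.

The interval $A_s$ contains a $\lambda$-block. Let $P$ be the number of $\lambda$-letters to the left of this block, so that the block consists of $R(P+2k)$ copies of $z_\lambda$. Let $o$ be the value of the prefix of $W_\lambda$ of length $P$.

The intervals $A_{s'}$ with $s'<s$ lie to the left of the block, so together they have at most $P$ $\lambda$-letters. Those with $s'>s$ together have at most $2k-1$. Since each $a_{s'}$ is monotone, the tuple
\[
\bigl(\nu_\lambda(a_{s'}(t))\bigr)_{s'\neq s}
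\]
changes at most $P+2k-1$ times as $t$ runs from $t_0$ to $t_1$. This divides the period into at most $P+2k$ \emph{phases}, on each of which the tuple is constant.

For $y\in F_\lambda$, let $l(y)<|z_\lambda|$ be the length of a prefix of $z_\lambda$ with value $y$. The endpoint $a_s$ crosses the whole block, and by Proposition~\ref{prop:stable}(3) the function $\nu_\lambda(a_s(t))$ skips no integer. So, for the $q$-th copy of $z_\lambda$ and each $y\in F_\lambda$, we can choose a time $t$ with
\[
\nu_\lambda(a_s(t))=P+(q-1)|z_\lambda|+l(y).
\]
At this time, $p_\lambda(a_s(t))=oy$.

As $a_s$ is monotone, the times chosen for different copies do not interleave. Each change of phase therefore separates the times of at most one copy. Hence more than $(R-1)(P+2k)$ copies have all their times within a single phase, and some phase contains all the times of at least $R$ copies. Numbering $R$ such copies chronologically gives the times $\tau(i,y)$.
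\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We must show that each element of $gN$ is the value of a word of $L$. Take $s$, $\lambda$, $o$ and $\tau$ from Proposition~\ref{prop:isolate}. Below, $t$ ranges over the times $\tau(i,y)$. Let $Q(t)$ be the piece $Q_{\lceil s/2\rceil}(t)$, whose endpoints are $a_s(t)$ and, say, $a_{s^*}(t)$.

\medskip\noindent\underline{Step 1}: \emph{The nonterminal producing $Q(t)$ occurs only once in $I_t$.}
A second occurrence would give a disjoint piece spelling the same word. By Lemma~\ref{lem:word}(4), that piece is not $J$-large. So, by Lemma~\ref{lem:word}(2), every factor of the word has value in $B_J$. This contradicts Lemma~\ref{lem:word}(3), since $Q(t)$ is $(j+1)$-large and hence $(J-1)$-large. Thus $Q(t)$ has an environment $\eta(t)$.

\medskip\noindent\underline{Step 2}: \emph{Colouring the times.}
Define the \emph{colour} of $t$ to be
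\[
\bigl(\eta(t),\ p(a_{s^*}(t)),\ f(t)\bigr),\qquad\text{where } f(t)=p_\lambda(a_s(t))^{-1}p(a_s(t)).
\]
We claim that at most $m_\lambda$ colours occur. A piece that is not $J$-large is not $\lambda$-large, so its value lies in $B_\lambda$. By Lemma~\ref{lem:word}(1) and Proposition~\ref{prop:isolate}(3), each of the $r-1$ other $J$-large pieces has its value in a set $B_\lambda\gamma B_\lambda$, where $\gamma\in G$ does not depend on $t$. So all pieces other than $Q(t)$ take their values in one fixed set of size at most $k|B_\lambda|^2$.

To specify $\eta(t)$, we say of each nonterminal that it is absent, that it produces $Q(t)$, or which of these values it has. This gives at most $(k|B_\lambda|^2+2)^k$ environments. Finally, $p(a_{s^*}(t))$ lies in a fixed translate of $B_\lambda$, and $f(t)\in B_\lambda$. This proves the claim.

Since $R>m_\lambda^{|F_\lambda|}$, there are $i<i'$ such that, for every $y\in F_\lambda$, the times $\tau(i,y)$ and $\tau(i',y)$ have the same colour $\chi(y)$.

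\medskip\noindent\underline{Step 3}: \emph{Covering $F_\lambda$ by cosets.}
Let $c=(\eta,q,f)$ be a colour in the image of $\chi$. Put
\[
K_c=\begin{cases}
\{x\in G\mid(x,1)\in K_\eta\}&\text{if $s$ is odd},\\
\{x\in G\mid(1,x)\in K_\eta\}&\text{if $s$ is even}.
\end{cases}
\]
By Lemma~\ref{lem:pump}(1), this is a submonoid of $G$, so $T_c=K_c\cap K_c^{-1}$ is a subgroup.

Suppose that $\chi(y)=\chi(y')=c$. At the times $\tau(i,y)<\tau(i',y')$, the piece $Q(t)$ has environment $\eta$, and $p(a_{s^*}(t))=q$. The element $p(a_s(t))$ is $oyf$ at the first time and $oy'f$ at the second. Lemma~\ref{lem:pump}(2) now gives $f^{-1}y^{-1}y'f\in K_c$. Exchanging $y$ and $y'$ shows that the inverse of this element is also in $K_c$. Hence $y'\in y\,(fT_cf^{-1})$.

Each of the at most $m_\lambda$ fibres of $\chi$ thus lies in one left coset of a conjugate of the corresponding $T_c$. By the choice of $F_\lambda$, some $T_c$ has index at most $m_\lambda$, and therefore contains $N$.

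\medskip\noindent\underline{Conclusion}.
Let $t$ be a time with this colour $c$, and put $\gamma=p(a_s(t))$. By Lemma~\ref{lem:pump}(3), for each $x\in N$ the language $L$ has a word of value $\gamma x\gamma^{-1}g$ if $s$ is odd, or $\gamma x^{-1}\gamma^{-1}g$ if $s$ is even. As $N$ is normal, these values make up all of $gN$.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If (3) holds, then the Cayley graph of the finite quotient is an automaton for $\WP(G,X,S)$, so (2) holds. Regular languages are EDT0L, so (2) implies (1). If (1) holds, apply Theorem~\ref{thm:C} to $L=\WP(G,X,S)$. It gives $gN\subseteq S$ for every $g\in S$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, either $\{1\}$ or its complement is a union of cosets of a finite-index subgroup. In both cases that subgroup is trivial.
\end{proof}

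\section{ET0L and indexed word problems}\label{sec:products}

The reductions in this section are in the spirit of the copying theorems of~\cite{ERS,ES}, with geodesics in the extra direct factors taking the place of copies.

An \emph{ET0L grammar} is defined like an EDT0L grammar, except that a table gives each nonterminal a finite nonempty set of replacement words. Each occurrence chooses its replacement independently. Pieces are defined as before. If two pieces at one time come from the same nonterminal, then substituting one for the other gives another word of the language.

An \emph{indexed grammar} attaches to each nonterminal a stack $\sigma$, which is a word over a finite alphabet. In the reduced form of Aho~\cite{Aho}, its rules are
\[
A[\sigma]\to B[\sigma]B'[\sigma],\qquad A[\sigma]\to B[f\sigma],\qquad A[f\sigma]\to B[\sigma],\qquad A[\sigma]\to a,
\]
where $f$ is a stack letter and $a$ is a terminal or $\varepsilon$. Derivations begin at a nonterminal $S$ with empty stack. We omit empty stacks from the notation. A derivation remains valid if a fixed word is appended to the bottom of every stack.

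Both families are closed under inverse homomorphism~\cite{Aho,Culik}. Hence having ET0L or indexed word problem does not depend on the generating set, and passes to finitely generated subgroups.

\subsection{From ET0L to EDT0L}

Let $\Gamma=G\times G_1\times G_2$, where $G_1$ is infinite and $G_2$ is infinite or trivial. Let $Y_1,Y_2$ be finite symmetric generating sets of $G_1,G_2$. With $1$ as an extra symbol for the identity, $\Gamma$ is generated by
\[
\Sigma=(X\sqcup\{1\})\times(Y_1\sqcup\{1\})\times(Y_2\sqcup\{1\}).
\]
Let $\varphi\colon\Sigma^*\to X^*$ be the homomorphism that reads first coordinates and erases $1$.

For $u=x_1\cdots x_q\in\WP(G,X)$, put $n=3^{q+1}$. Choose geodesics $y_1\cdots y_n$ in $G_1$ and $y_1'\cdots y_n'$ in $G_2$, taking every $y_i'=1$ if $G_2$ is trivial. Let $\xi_{3^i}=x_i$ for $1\leq i\leq q$, and let all other $\xi_i$ be $1$. Define $\widehat u=w_1w_2w_3$ by
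\begin{align*}
w_1&=(1,y_n^{-1},1)\cdots(1,y_1^{-1},1),\\
w_2&=(\xi_1,y_1,y_1')\cdots(\xi_n,y_n,y_n'),\\
w_3&=(1,1,y_n'^{-1})\cdots(1,1,y_1'^{-1}).
\end{align*}
Then $\widehat u\in\WP(\Gamma,\Sigma)$ and $\varphi(\widehat u)=u$.

\begin{proposition}\label{prop:et0l}
Suppose that an ET0L language $L\subseteq\WP(\Gamma,\Sigma)$ contains $\widehat u$ for every $u\in\WP(G,X)$. Then $\WP(G,X)$ is EDT0L.
\end{proposition}

\begin{proof}
Fix an ET0L grammar for $L$ with initial symbol $I$, and a derivation of a word $\widehat u$. Consider the pieces coming from one nonterminal at one time. Any of them may be substituted for any other, so they all have the same value in $\Gamma$.

Call a piece \emph{long} if its image under $\varphi$ has length at least $2$. Of two disjoint long pieces inside $w_2$, the right-hand one contains positions $3^i$ and $3^{i+1}$ of $w_2$ for some $i$, and the left-hand one has length less than $3^i$. Their $G_1$-coordinates are geodesics of different lengths, so their values differ. At most two pieces meet $w_2$ without lying inside it. Hence the nonterminal has at most three long pieces, and its pieces have at most $c=|X|+4$ different images under $\varphi$.

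Define an EDT0L grammar $E'$ with nonterminals $(v,i)$, where $v$ is an old nonterminal and $1\leq i\leq c$, and with initial symbol $(I,1)$. To form a table, choose an old table $h$. For each $(v,i)$, choose a replacement for $v$ allowed by $h$, apply $\varphi$ to its terminals, and attach a label in $\{1,\dots,c\}$ to each occurrence of a nonterminal in it. We include all tables formed in this way. Forgetting labels shows that $L(E')\subseteq\varphi(L)\subseteq\WP(G,X)$.

Conversely, in the derivation of $\widehat u$, at each time and for each $v$, number the distinct images of the pieces of $v$. Label each occurrence by the number of its image. For each $(v,i)$ present at time $t$, select one occurrence, and let the next table of $E'$ imitate the labelled replacement of that occurrence. By downward induction on $t$, the remaining tables send $(v,i)$ to the image numbered $i$. At $t=0$ this gives $u\in L(E')$.
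\end{proof}

\subsection{From indexed to ET0L}

Call a word $w=w_1w_2w_3$ of a language $L$ \emph{rigid} if $|w_2|\geq2$ and the following holds: deleting a nonempty set of letters from $w$, while leaving at least one of $w_1,w_2,w_3$ untouched, never gives a word of $L$.

We use Higman's lemma~\cite{Higman}, which says that every language over a finite alphabet has finitely many minimal words under the subsequence order. Its application to indexed grammars follows Gilman~\cite{Gilman}.

\begin{proposition}\label{prop:indexed}
Each indexed language $L\subseteq\Sigma^*$ has an ET0L sublanguage that contains all its rigid words.
\end{proposition}

\begin{proof}
Take a reduced indexed grammar for $L$ with nonterminals $V$. For $A,A',B\in V$ and each stack letter $f$, define
\begin{align*}
D_B&=\{u\in\Sigma^*\mid B\Rightarrow^*u\},\\
D_{B,f}&=\{u\in(\Sigma\cup V)^*\mid B[f]\Rightarrow^*u\},\\
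D_{A,A'}&=\{u\#u'\mid u,u'\in(\Sigma\cup V)^*,\ A\Rightarrow^*uA'u'\}.
\end{align*}
By Higman's lemma, there is a constant $\kappa$ such that each word in one of these finitely many languages has a subsequence of length at most $\kappa$ in the same language. Call words of length at most $\kappa$ \emph{short}.

\medskip\noindent\underline{1. The grammar}.
The nonterminals are those of $V$, a symbol $\langle A\rangle$ for each $A\in V$, an end marker $\dashv$, an initial symbol $I$, and a dead-end symbol $\mathfrak d$. There are four kinds of table.
\begin{itemize}
\item \emph{Start}, for each rule $A[\sigma]\to B[\sigma]B'[\sigma]$: send $I$ to $\langle A\rangle BB'{\dashv}$.
\item \emph{Wrap}, for each short $u\#u'\in D_{A,A'}$: send $\langle A'\rangle$ to $\langle A\rangle u$, send $\dashv$ to $u'{\dashv}$, and fix $V$.
\item \emph{Pop}, for each rule $A[\sigma]\to A'[f\sigma]$: send $\langle A'\rangle$ to $\langle A\rangle$, fix $\dashv$, and send each $B\in V$ to any short word of $D_{B,f}$.
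\item \emph{End}: erase $\langle S\rangle$ and $\dashv$, and send each $B\in V$ to any short word of $D_B$.
\end{itemize}
A nonterminal for which a table provides no replacement is sent to $\mathfrak d$. In particular, $\mathfrak d$ is always fixed.

\medskip\noindent\underline{2. Soundness}.
By induction, each sentential form other than $I$ contains $\mathfrak d$, or is a word of $L$, or has the form $\langle A\rangle\,\alpha\,{\dashv}$ with $A\Rightarrow^*\alpha$. So the language generated lies in $L$.

\medskip\noindent\underline{3. Completeness}.
Take a derivation tree of a rigid word $w=w_1w_2w_3$. Call a node \emph{central} if the interval that it yields contains $w_2$. The interval of any other node is disjoint from $w_1$ or from $w_3$. The central nodes form a path from the root. Since $|w_2|\geq2$, a rule $A[\sigma]\to B[\sigma]B'[\sigma]$ is applied at the last of them.

Let the stack of this last node be $f_m\cdots f_1$, and put $\sigma_i=f_i\cdots f_1$ for $0\leq i\leq m$. Let $\mu_i$ be the first node of the path from which onwards all stacks on the path have height at least $i$. Let $\mu_i'$ be the parent of $\mu_{i+1}$ if $i<m$, and let $\mu_m'$ be the last node. Then $\mu_0$ is the root, both $\mu_i$ and $\mu_i'$ have stack $\sigma_i$, and the step from $\mu_i'$ to $\mu_{i+1}$ pushes $f_{i+1}$.

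We visit $\mu_m',\mu_m,\mu_{m-1}',\dots,\mu_0$ in turn. At each node, with nonterminal $A$ say, we derive a form $\langle A\rangle\,\alpha\,{\dashv}$ with the following property. The nonterminals of $\alpha$ stand for non-central nodes having the same stack as the current node, and replacing them by their yields gives the yield of the current node. A start table does this for $\mu_m'$.

To pass from $\mu_i'$ to $\mu_i$, let $A'$ and $A$ be their nonterminals. Cut the subtree of $\mu_i$ at $\mu_i'$, and on every other branch at the first non-central node with stack $\sigma_i$, or at a leaf if there is none. This gives a word of $D_{A,A'}$. Choose a short subsequence of it in $D_{A,A'}$. Substitute a derivation of this subsequence into the tree, keeping the subtrees of the surviving symbols. The result derives a word of $L$ obtained from $w$ by deleting letters outside $w_2$. By rigidity, every omitted symbol has empty yield. So the corresponding wrap table gives the required form.

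To pass from $\mu_i$ to $\mu_{i-1}'$, consider a nonterminal $B$ of $\alpha$. Cut the subtree of its node at the first nodes with stack $\sigma_{i-1}$, or at leaves. This gives a word of $D_{B,f_i}$. Choose a short subsequence of it in $D_{B,f_i}$. The same substitution leaves $w_1$ or $w_3$ untouched, so again every omitted symbol has empty yield. The pop table of the rule at $\mu_{i-1}'$, with these replacements, gives the required form.

At $\mu_0$, each nonterminal $B$ of $\alpha$ has its yield in $D_B$, and rigidity shows in the same way that this yield is short. The end table now produces $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $\Gamma=G\times G_1\times G_2$ as above, with $G$ infinite.

For (1), take $G_2$ trivial. If $\WP(\Gamma,\Sigma)$ were ET0L, then Proposition~\ref{prop:et0l} would make $\WP(G,X)$ EDT0L, contrary to Theorem~\ref{thm:A}.

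For (2), take $G_2$ infinite. We check that each $\widehat u=w_1w_2w_3$ is rigid in $\WP(\Gamma,\Sigma)$. Suppose that deleting letters leaves a word of value $1$. The $G_1$-coordinates of what remains of $w_1$ and of $w_2$ then have mutually inverse values. If either factor is untouched, these values have geodesic length $n$, so the other factor is untouched too. The same argument in $G_2$ applies to $w_2$ and $w_3$. So if one of the three factors is untouched, then nothing was deleted.

If $\WP(\Gamma,\Sigma)$ were indexed, then Proposition~\ref{prop:indexed} would give an ET0L sublanguage containing every $\widehat u$. By Proposition~\ref{prop:et0l}, this again contradicts Theorem~\ref{thm:A}.
\end{proof}

\end{document}
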